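\documentclass[10pt,leqno,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Kcal{\mathcal K}
\newcommand\Hcal{\mathcal H}
\newcommand\RR{\mathbb R}
\newcommand\del{\partial}
\newcommand\delb{\bar\partial}
\newcommand\vep{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\title{Global solutions of a strongly coupled wave-Klein-Gordon system in two spatial dimensions: A short proof by the scaling energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Y.~Ma's theorem on global existence and sharp decay for a strongly coupled wave-Klein-Gordon system in $\RR^{2+1}$. When the wave component is measured by the energy of the scaling multiplier, global existence follows from energy identities and Sobolev's inequality, under a single bootstrap assumption. One integration along null rays then gives the sharp decay. We also prove the companion theorem on the Klein-Gordon-Zakharov model system. The regularity indices $14$ and $13$ of the two theorems are both lowered to $7$.
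\end{abstract}

\section{Introduction}

\subsection{The model problems}
This article concerns the following system in $\RR^{2+1}$, where $\Box=\del_t^2-\Delta$ and $c>0$:
\begin{equation}\label{main}
\left\{
\aligned
&\Box u=F_1:=A_1^{\alpha\beta}\del_\alpha u\del_\beta u+A_3^{\alpha\beta}\del_\alpha u\del_\beta v+A_4^\alpha v\del_\alpha u\\
&\hspace{2.6cm}+B_2^{\alpha\beta}\del_\alpha v\del_\beta v+B_3^\alpha v\del_\alpha v+K_2v^2,\\
&\Box v+c^2v=F_2:=A_5^{\alpha\beta}\del_\alpha u\del_\beta u .
\endaligned
\right.
\end{equation}
All coefficients are constant. The forms $A_1,A_3,A_5$ are null, that is, $A^{\alpha\beta}\xi_\alpha\xi_\beta=0$ whenever $\xi_0^2=\xi_1^2+\xi_2^2$. The coupling is called strong because $F_1$ contains pure Klein-Gordon terms. Ma \cite{Ma} proved that small compactly supported data give global solutions with sharp decay. He also treated the Klein-Gordon-Zakharov model system studied by Dong \cite{Dong},
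\begin{equation}\label{KGZ}
\Box u=|E|^2,\qquad \Box E+E=E\Delta u,\qquad E=(E^1,E^2).
\end{equation}

To our knowledge, \cite{Ma} contains the only proof available for \eqref{main}. It combines the conformal energy, a pointwise analysis of Poisson's formula, an integration along time-like hyperbolas and two nonlinear changes of unknown. These enter a bootstrap argument with four energy bounds and one sharp pointwise bound. Later works treat other strong couplings. Duan and Ma \cite{DM} consider couplings in divergence form. Dong and Wyatt \cite{DW} remove the null condition on $A_5$ when $F_1=v^2$, again using the conformal energy and the estimate from Poisson's formula. The proof below needs none of the four devices just listed.

\subsection{Conformal energy v.s. scaling energy}
Let $s=\sqrt{t^2-|x|^2}$ and $\sigma=s/t$. On the hyperboloids $s=\text{const}$ the $L^2$ norm of $v^2$ decays like $s^{-1}$, so the standard energy estimate gives no uniform bound on $\|\sigma\del u\|_{L^2}$. A weighted energy does give a uniform bound, but only on $\|\sigma^{1+p}\del u\|_{L^2}$ for some $p>0$. Sobolev's inequality then yields $|\del u|\lesssim\sigma^{-p}s^{-1}$, and the leading part of a null form satisfies
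$$
\sigma^2|\del u|^2\lesssim s^{-1}\sigma^{2-p}|\del u| .
$$
The same energy controls the right-hand side when $p\le1/2$. The conformal energy has $p=1$, and much of \cite{Ma} is spent on recovering the missing factor $\sigma$. The energy of the scaling multiplier has $p=1/2$, and nothing is missing. Our main observation is that the weights match in this way for every term of \eqref{main} (Lemma \ref{lem-source}). The sharp decay of $\del u$ is therefore not needed for global existence. It can be derived afterwards from the undifferentiated equation.

The individual tools are known. The hyperboloidal method is due to Klainerman \cite{K85}, H\"ormander \cite{H} and LeFloch and Ma \cite{LM}. The scaling multiplier was applied to wave-Klein-Gordon systems in $\RR^{3+1}$ by LeFloch, Oliver and Tsutsumi \cite{LOT} and by Li and Ma \cite{LiMa}. Proposition \ref{prop-scaling} is a variant of the estimate in \cite[Section 3]{LiMa}, which is stated in all dimensions. We derive it on the hyperbolic plane, as in Tataru \cite{T}, using the spectral gap \cite{McK}; compare the corrected energies of \cite{AM}. Section \ref{sec-ray} is the integration along characteristics of Lindblad \cite{L}. Section \ref{sec-kg} performs a normal form \cite{Sh} on the energy rather than on the unknown, in the spirit of \cite{HITW}. Section \ref{sec-kgz} follows the outline of \cite[Section 9]{Ma}.

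\subsection{Statement of the main results and plan of the article}
We write $r=|x|$.

\begin{theorem}\label{thm1}
There are constants $\vep_0,C>0$, depending only on the coefficients of \eqref{main}, with the following property. Let $N\ge7$, and let the data $(u,\del_tu,v,\del_tv)|_{t=2}=(u_0,u_1,v_0,v_1)$ be supported in $\{|x|<1\}$ and satisfy
$$
\|u_0\|_{H^{N+1}}+\|v_0\|_{H^{N+1}}+\|u_1\|_{H^N}+\|v_1\|_{H^N}\le\vep\le\vep_0 .
$$
Then the solution of \eqref{main} exists for all $t\ge2$, and
\begin{equation}\label{decay}
\aligned
&|\del u|\le C\vep t^{-1/2}(1+|t-r|)^{-1/2},\qquad |u|\le C\vep t^{-1/2}(1+|t-r|)^{1/2},\\
&|v|+|\del v|\le C\vep t^{-1}.
\endaligned
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
The same conclusion holds for \eqref{KGZ}, with $E$ in place of $v$, for data at $t=2$ which are supported in $\{|x|<1\}$ and satisfy, for some $N\ge7$,
$$
\|u_0\|_{H^{N+2}}+\|E_0\|_{H^{N+1}}+\|u_1\|_{H^{N+1}}+\|E_1\|_{H^N}\le\vep\le\vep_0 .
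$$
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{Ma}, where $N\ge14$ and $N\ge13$ are required.

Section \ref{sec-basic} collects the basic calculus, and Sections \ref{sec-scaling} and \ref{sec-ray} prove the two linear estimates. Theorem \ref{thm1} is proved in Sections \ref{sec-boot}--\ref{sec-end} and Theorem \ref{thm2} in Section \ref{sec-kgz}. Apart from textbook facts we quote only the local theory of semilinear wave equations. Constants implicit in $\lesssim$ and $\simeq$ depend only on the system.

\section{Basic facts on the hyperboloidal foliation}\label{sec-basic}

\subsection{Frames and vector fields}
Let $\Kcal=\{r<t-1\}$. We denote by $\Hcal_s$ the hyperboloid $t=\sqrt{s^2+r^2}$, by $\Hcal_{[2,s_1]}$ the part of $\Kcal$ where $2\le s\le s_1$, and by $\|\cdot\|$ the norm of $L^2(\Hcal_s,dx)$. The functions $w,z$ below are smooth in $\Hcal_{[2,s_1]}$, vanish near $\del\Kcal$, and are extended by zero outside $\Kcal$. In $\Kcal$ we have $t\le s^2$, so
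\begin{equation}\label{weights}
s^{-1}\le\sigma\le1,\qquad t^{-1}=\sigma s^{-1}\le\sigma^2 .
\end{equation}
For $a=1,2$ put
$$
L_a=x^a\del_t+t\del_a,\qquad \delb_a=t^{-1}L_a,\qquad S=t\del_t+x^a\del_a=\sigma s\,\del_t+x^a\delb_a ,
$$
and
$$
e(w)=\sigma|\del w|+|\delb w|,\qquad |\nabla w|^2=s^2|\delb w|^2+(x^a\delb_aw)^2,\qquad |Dw|^2=(Sw)^2+|\nabla w|^2 .
$$
Since $\del_a=\delb_a-(x^a/t)\del_t$ and $|\nabla w|\le t|\delb w|=|Lw|$, the second formula for $S$ gives
\begin{equation}\label{D}
s\,e(w)\lesssim|Dw|\lesssim|Sw|+|Lw|\lesssim\sigma s|\del_tw|+|Lw| .
\end{equation}

\subsection{High-order derivatives}
Let $Z^I$ denote any product of $|I|$ fields among $\del_t,\del_1,\del_2,L_1,L_2$. These commute with $\Box$. We set
$$
|w|_k=\sum_{|I|\le k}|Z^Iw|,\qquad [w]_k=|w|_k+\sum_{|I|\le k}|DZ^Iw|,\qquad \la w\ra_k=|w|_k+\sum_{|I|\le k}e(Z^Iw).
$$
The second quantity will measure $u$ and the third will measure $v$. Each commutator $[\del_\alpha,L_a]$ is zero or a partial derivative, so $|\del w|_k\simeq\sum_{|I|\le k}|\del Z^Iw|$. Hence
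\begin{equation}\label{compare}
\sigma|\del w|_k\lesssim s^{-1}[w]_k,\qquad |w|_k+\sigma|\del w|_k\lesssim\la w\ra_k\lesssim|w|_{k+1}.
\end{equation}

\subsection{Standard energy and Sobolev inequality}
For $m\ge0$ let $E_{0,m}(s,w)=\int_{\Hcal_s}\big(\sigma^2(\del_tw)^2+|\delb w|^2+m^2w^2\big)dx$. The multiplier $\del_tw$ gives the usual identity
\begin{equation}\label{standard}
\frac{d}{ds}E_{0,m}(s,w)=2\int_{\Hcal_s}\sigma\,\del_tw\,(\Box w+m^2w)\,dx .
\end{equation}
We also use the Sobolev inequality of \cite{H,LM},
\begin{equation}\label{sobolev}
\sup_{\Hcal_s}t|w|\lesssim\sum_{|J|\le2}\|L^Jw\| .
\end{equation}
At a point $(t_0,x_0)\in\Hcal_s$, this is the embedding $H^2\subset L^\infty$ on the disc $|x-x_0|\le t_0/2$, where $t\simeq t_0$, rescaled to unit size. With $V_k(s,w)^2=\sum_{|I|\le k}E_{0,c}(s,Z^Iw)$ we get
\begin{equation}\label{V}
V_k(s,w)\simeq\|\la w\ra_k\|,\qquad |w|_4\lesssim t^{-1}V_6(s,w).
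\end{equation}

\subsection{Null forms and Hessian forms}
Every null form is a linear combination of
$$
Q_0(w,z)=\del_tw\del_tz-\sum_a\del_aw\del_az\quad\text{and}\quad Q_{\alpha\beta}(w,z)=\del_\alpha w\del_\beta z-\del_\beta w\del_\alpha z .
$$
In particular the terms $A_1$ and $A_5$ of \eqref{main} are multiples of $Q_0(u,u)$. One has $ZQ_0(w,z)=Q_0(Zw,z)+Q_0(w,Zz)$. The same rule holds for $Q_{\alpha\beta}$ up to a constant combination of the $Q_{\mu\nu}(w,z)$.

\begin{lemma}
For any null form $A$,
\begin{gather}
|Q_0(w,z)|\le s^{-2}|Dw||Dz|,\qquad |A^{\alpha\beta}\del_\alpha w\del_\beta z|\lesssim\sigma^{-1}e(w)e(z),\label{null}\\
|Q_0(w,w)|\lesssim t^{-1}(|Sw|+|Lw|)|\del w| .\label{null2}
\end{gather}
\end{lemma}
\begin{proof}
The bounds on $Q_0$ follow from the identities
$$
s^2Q_0(w,w)=(Sw)^2-|\nabla w|^2,\qquad tQ_0(w,w)=Sw\,\del_tw-\sum_aL_aw\,\del_aw,
$$
after polarizing the first. For the bound on $A$, substitute $\del_a=\delb_a-(x^a/t)\del_t$. The coefficient of $\del_tw\del_tz$ is $\sigma^2$ for $Q_0$ and zero for $Q_{\alpha\beta}$. Every other term has a bounded coefficient and contains a derivative $\delb$.
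\end{proof}

The next bounds are also standard; compare \cite{K93,LM,Ma}.

\begin{lemma}
One has
\begin{gather}
|\Box w|_k\lesssim\sigma^2|w|_{k+2},\qquad \sigma^2|\del\del w|_k\lesssim|\Box w|_k+t^{-1}|\del w|_{k+1},\label{hess}\\
\sigma|D\del_tw|\lesssim s|\Box w|+s^{-1}[w]_1 .\label{hess2}
\end{gather}
\end{lemma}
\begin{proof}
The same substitution gives $|\del\del w|\lesssim|\del_t^2w|+t^{-1}|\del w|_1$ and
$$
\Box w=\sigma^2\del_t^2w+t^{-1}\sum_a\big((x^a/t)L_a\del_tw-L_a\del_aw\big).
$$
Applying these to $Z^Iw$ and using \eqref{weights}, we get \eqref{hess}. Then \eqref{D} yields
$$
\sigma|D\del_tw|\lesssim s\sigma^2|\del_t^2w|+\sigma|\del w|_1\lesssim s|\Box w|+\sigma|\del w|_1,
$$
and \eqref{hess2} follows from \eqref{compare}.
\end{proof}

\section{Energy bounds based on the scaling multiplier}\label{sec-scaling}
Write $t=e^\tau\cosh\rho$ and $x=e^\tau\sinh\rho\,(\cos\theta,\sin\theta)$, so that $s=e^\tau$ and $S=\del_\tau$. Then $(\rho,\theta)$ are polar coordinates on the hyperbolic plane, whose Laplacian and area element we denote by $\Delta_{\mathbb H}$ and $d\mu$. We have
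$$
s^2\Box=S^2+S-\Delta_{\mathbb H},\qquad |\nabla w|^2=(\del_\rho w)^2+\frac{(\del_\theta w)^2}{\sinh^2\rho},\qquad d\mu=\sinh\rho\,d\rho\,d\theta=\frac{dx}{st}=\frac{\sigma\,dx}{s^2}.
$$
Thus the wave equation becomes a damped wave equation on the hyperbolic plane. Define
$$
E_1(s,w)=\int_{\Hcal_s}\Big(|Dw|^2+wSw+\tfrac12w^2\Big)d\mu=\int_{\Hcal_s}\Big(|\nabla w|^2+\big(Sw+\tfrac12w\big)^2+\tfrac14w^2\Big)d\mu .
$$

\begin{proposition}\label{prop-scaling}
One has
\begin{equation}\label{scaling}
\frac{d}{ds}E_1(s,w)+\frac1{5s}E_1(s,w)\le2E_1(s,w)^{1/2}\,\|\sigma^{1/2}\Box w\| .
\end{equation}
\end{proposition}
\begin{proof}
Multiply $s^2\Box w$ by $2Sw+w$ and integrate by parts on the hyperbolic plane:
$$
s\frac{d}{ds}E_1+\int|Dw|^2d\mu=\int(2Sw+w)\,s^2\Box w\,d\mu\le2sE_1^{1/2}\|\sigma^{1/2}\Box w\| .
$$
For each $\theta$,
$$
\int_0^\infty w^2\sinh\rho\,d\rho\le\int_0^\infty w^2\cosh\rho\,d\rho=-2\int_0^\infty w\,\del_\rho w\,\sinh\rho\,d\rho .
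$$
By the Cauchy-Schwarz inequality, $\int w^2d\mu\le4\int|\nabla w|^2d\mu$. Therefore
$$
E_1\le\int\Big(\tfrac32(Sw)^2+|\nabla w|^2+w^2\Big)d\mu\le5\int|Dw|^2d\mu,
$$
and \eqref{scaling} follows.
\end{proof}

Put $W_k(s,w)^2=\sum_{|I|\le k}E_1(s,Z^Iw)$. The analogue of \eqref{V} is
\begin{equation}\label{W}
W_k(s,w)\simeq s^{-1}\|\sigma^{1/2}[w]_k\|,\qquad |w|_4+[w]_3\lesssim\sigma^{1/2}W_6(s,w).
\end{equation}
To see the second bound, apply \eqref{sobolev} to $(st)^{-1/2}z$. Since $L_as=0$ and $|L^Jt^{-1/2}|\lesssim t^{-1/2}$, we get
$$
|z|\lesssim\sigma^{1/2}\sum_{|J|\le2}\|L^Jz\|_{L^2(d\mu)}.
$$
Now take $z=Z^Iw$ and $z=SZ^Iw$ with $|I|\le4$, and use $[L_a,S]=0$ and \eqref{D}.

\section{Decay bounds based on integration along null rays}\label{sec-ray}

\begin{proposition}\label{prop-ray}
Suppose that, for some constant $M$,
$$
|w|_2+|Sw|\le M,\qquad |\Box w|\le Mt^{-2}+\sigma^{1/2}t^{-1}|\del w|\qquad\text{in }\Hcal_{[2,s_1]}.
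$$
Then $|\del w|\lesssim Ms^{-1}$ in $\Hcal_{[2,s_1]}$.
\end{proposition}
\begin{proof}
Where $r\le3t/5$ we have $\sigma\ge4/5$, and the claim follows from \eqref{D}.

Let $r\ge3t/5$, and put $\del_\pm=\del_t\pm\del_r$ and $\psi=r^{1/2}\del_-w$. The relations $(t+r)\del_+=S+(x^a/r)L_a$ and $\del_\theta=(x^1L_2-x^2L_1)/t$ give
\begin{equation}\label{good}
t|\del_+w|+|\del_\theta w|+|\del_\theta^2w|\lesssim M,\qquad |\del w|\lesssim t^{-1/2}|\psi|+Mt^{-1}.
\end{equation}
In polar coordinates,
$$
\del_+\psi=r^{1/2}\Big(\Box w+\frac{\del_+w}{2r}+\frac{\del_\theta^2w}{r^2}\Big).
$$
Follow the ray $t-r=q>1$, $\theta=\text{const}$, backwards until $r=3t/5$. At that point $t=5q/2$ and $s=2q>2$, so the segment stays in $\Hcal_{[2,s_1]}$. By the first case, $|\psi|\lesssim Mq^{-1/2}$ at that point. Along the segment $\sigma^2\le2q/t$, so \eqref{good} gives
$$
|\del_+\psi|\lesssim Mt^{-3/2}+q^{1/4}t^{-5/4}|\psi| .
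$$
Since $\int_q^\infty t^{-3/2}dt=2q^{-1/2}$ and $\int_q^\infty q^{1/4}t^{-5/4}dt=4$, Gronwall's inequality yields $|\psi|\lesssim Mq^{-1/2}$ on the whole segment. We conclude by \eqref{good} and $s^2\simeq tq$.
\end{proof}

\section{The bootstrap argument and the wave energy bound}\label{sec-boot}

\subsection{Local solution and bootstrap bound}\label{subsec-local}
We use the classical local theory for systems $\Box\phi=f(\phi,\del\phi)$, with $f$ a polynomial vanishing at the origin, in the following form (see \cite[Chapters 6 and 7]{H} and \cite{LM}). Let the data at $t=2$ be smooth, supported in the unit disc, and of small size $\lesssim\vep$ in $H^8\times H^7$.
\begin{itemize}
\item A smooth solution exists for $2\le t\le3$, and its derivatives of order at most $8$ are $O(\vep)$ in $L^2(\RR^2)$.
\item It extends to a maximal region $2\le s<s^*$ and vanishes outside $\Kcal$ and near $\del\Kcal$. If $s^*<\infty$, then $|\phi|+|\del\phi|$ is unbounded in this region.
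\end{itemize}
It suffices to prove the theorems for smooth data. Indeed, for mollified data the bounds \eqref{decay} are uniform. They pass to the limit by continuous dependence, and they exclude blow-up.

The part of $\Kcal$ between $\{t=2\}$ and $\Hcal_2$ lies in $\{t\le5/2\}$, so \eqref{decay} holds there. The standard energy identity on this part shows that the derivatives of order at most $8$ are also $O(\vep)$ in $L^2(\Hcal_2)$. Hence, if we set
$$
X_k(s)^2=W_k(s,u)^2+V_k(s,v)^2,
$$
then $X_7(2)\lesssim\vep$. Let $\eta=C_1\vep\le1$, where $C_1\ge1$ will be chosen later. Our only bootstrap assumption is
\begin{equation}\label{boot}
X_6(s)\le\eta,\qquad 2\le s\le s_1 .
\end{equation}
Implicit constants do not depend on $C_1$, $\vep$ or $s_1$. By \eqref{V} and \eqref{W},
\begin{equation}\label{point}
|u|_4+[u]_3\lesssim\eta\sigma^{1/2},\qquad \la v\ra_3\lesssim|v|_4\lesssim\eta t^{-1}=\eta\sigma s^{-1}.
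\end{equation}

\subsection{Bounds on the source terms}

\begin{lemma}\label{lem-source}
Under \eqref{boot}, for $k\le7$,
\begin{equation}\label{source}
|F_1|_k\lesssim\eta s^{-2}[u]_k+\eta s^{-1}\sigma^{-1/2}\la v\ra_k,\qquad |F_2|_k\lesssim\eta s^{-2}\sigma^{1/2}[u]_k .
\end{equation}
Consequently
\begin{equation}\label{source2}
\|\sigma^{1/2}|F_1|_k\|+\||F_2|_k\|\lesssim\eta s^{-1}X_k,\qquad s^2|F_1|_3\lesssim\eta^2\sigma^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
After at most $k$ differentiations, each term is a bilinear form of the original type. Its factors carry $i$ and $j$ fields $Z$ with $i+j\le k$, so $\min(i,j)\le3$. We use \eqref{D}, \eqref{compare} and \eqref{null}, and apply \eqref{point} to the factor of lower order.

The pure wave terms $A_1,A_5$ are bounded by
$$
s^{-2}[u]_i[u]_j\lesssim\eta s^{-2}\sigma^{1/2}[u]_k .
$$
The mixed terms $A_3,A_4$ are bounded by
$$
\sigma^{-1}s^{-1}[u]_i\la v\ra_j\lesssim
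\begin{cases}
\eta s^{-1}\sigma^{-1/2}\la v\ra_k,&i\le3,\\
\eta s^{-2}[u]_k,&j\le3.
\end{cases}
$$
The pure Klein-Gordon terms $B_2,B_3,K_2$ are bounded by
\begin{equation}\label{pureKG}
|v|_4\,\sigma^{-1}\la v\ra_k\lesssim\eta s^{-1}\la v\ra_k .
\end{equation}
This proves \eqref{source}. The first bound of \eqref{source2} follows by \eqref{V} and \eqref{W}, and the second by \eqref{point}.
\end{proof}

\subsection{Energy bounds of top order and on the wave component}
Apply \eqref{scaling} to $Z^Iu$ and \eqref{standard} to $Z^Iv$, and sum over $|I|\le7$. By \eqref{source2} we get $\frac{d}{ds}X_7^2\lesssim\eta s^{-1}X_7^2$. For small $\eta$ this gives
\begin{equation}\label{top}
X_7(s)\lesssim\vep s^{1/2}.
\end{equation}
At order six we keep the damping term in \eqref{scaling}. By \eqref{boot} and \eqref{source2},
$$
\frac{d}{ds}\big(s^{1/5}W_6(s,u)^2\big)\lesssim\eta^3s^{-4/5}.
$$
Integrating, we obtain a bound with no logarithmic loss:
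\begin{equation}\label{wave}
W_6(s,u)^2\lesssim\vep^2+\eta^3 .
\end{equation}

\section{The Klein-Gordon energy bound}\label{sec-kg}
The bound \eqref{source2} on $F_2$ just fails to be integrable. However, $F_2$ contains only wave components, so differentiating it in $s$ gains a factor $s^{-1}$. We therefore integrate by parts in $s$.

Let $|I|\le6$, $z=Z^Iv$ and $g=Z^IF_2$. The derivative in $s$ at fixed $x$ is $\sigma\del_t$, so \eqref{standard} can be written as
\begin{equation}\label{modified}
\frac{d}{ds}\Big(E_{0,c}(s,z)-2\int_{\Hcal_s}zg\,dx\Big)=-2\int_{\Hcal_s}z\,\sigma\del_tg\,dx .
\end{equation}
The function $\del_tg$ is a linear combination of terms $Q_0(Z^Ju,\del_tZ^{J'}u)$ with $|J|+|J'|\le6$. By \eqref{null} and \eqref{hess2},
$$
\sigma|\del_tg|\lesssim s^{-3}\sum_{i+j\le6}[u]_i\big([u]_{j+1}+s^2|F_1|_j\big).
$$
In each term either $i\le3$ or $j\le2$. Accordingly, by \eqref{point} and \eqref{source2}, the first or the second factor is $\lesssim\eta\sigma^{1/2}$. Using \eqref{W}, \eqref{source2} and \eqref{top}, we get
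$$
\|\sigma\del_tg\|\lesssim\eta s^{-3}\big\|\sigma^{1/2}\big([u]_7+s^2|F_1|_6\big)\big\|\lesssim\eta s^{-2}X_7\lesssim\eta^2s^{-3/2}.
$$
Moreover $\|z\|\lesssim\eta$ and $\|g\|\lesssim\eta^2$. Integrating \eqref{modified} and summing over $I$, we conclude that
\begin{equation}\label{kg}
V_6(s,v)^2\lesssim\vep^2+\eta^3 .
\end{equation}

\section{Conclusion of the proof of Theorem \ref{thm1}}\label{sec-end}

\subsection{Global existence}
By \eqref{wave} and \eqref{kg}, $X_6^2\le C_*(\vep^2+\eta^3)$ on $[2,s_1]$, where $C_*$ depends only on the system. Fix $C_1$ so large that $C_1^2\ge8C_*$ and $X_6(2)\le\eta/2$. Then take $\vep_0$ so small that \eqref{top} holds and $C_*\eta\le1/8$. Now \eqref{boot} implies $X_6\le\eta/2$ on $[2,s_1]$. By continuity, \eqref{boot} holds on $[2,s^*)$. By \eqref{point} the solution and its gradient stay bounded, so $s^*=\infty$.

\subsection{Sharp decay}
The bound on $|v|+|\del v|$ in \eqref{decay} is contained in \eqref{point}. The equation $c^2v=F_2-\Box v$ improves it near the light cone. By \eqref{source}, \eqref{hess}, \eqref{point} and \eqref{weights},
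$$
|v|_1\lesssim\eta^2\sigma s^{-2}+\sigma^2|v|_3\lesssim\eta\sigma t^{-1}.
$$
Together with \eqref{null2} and \eqref{point}, this gives
$$
|\Box u|\lesssim\big(t^{-1}(|Su|+|Lu|)+|v|_1\big)|\del u|+|v|_1^2\lesssim\eta\sigma^{1/2}t^{-1}|\del u|+\eta^2t^{-2}.
$$
For small $\eta$, Proposition \ref{prop-ray} applies to $u$ with $M\simeq\eta$. Hence
$$
|\del u|\lesssim\eta s^{-1}\le\eta t^{-1/2}(t-r)^{-1/2}.
$$
Integrating $\del_ru$ at fixed $t$ from the cone $r=t-1$, where $u$ vanishes, we get $|u|\lesssim\eta t^{-1/2}(t-r)^{1/2}$. Since $t-r>1$ on the support of the solution, \eqref{decay} follows. \qed

\begin{remark}
The proof in \cite{Ma} requires $u$ to be scalar. The proof above applies unchanged to vector-valued $u$ and $v$, with arbitrary positive masses, provided the pure wave terms are linear combinations of the $Q_0(u^i,u^j)$.
\end{remark}

\section{The Klein-Gordon-Zakharov model system}\label{sec-kgz}
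We now prove Theorem \ref{thm2}. Put $c=1$, $v=E$ and $U=(U^0,U^1,U^2)=(u,\del_1u,\del_2u)$. Then \eqref{KGZ} becomes the semilinear system
$$
\Box U=\big(|v|^2,\ 2v\cdot\del_1v,\ 2v\cdot\del_2v\big),\qquad \Box v+v=v\,(\del_1U^1+\del_2U^2).
$$
This system propagates the constraints $U^a=\del_aU^0$, and Subsection \ref{subsec-local} applies to it. Energies are summed over components. We assume only that $V_6(s,v)\le\eta=C_1\vep$ on $[2,s_1]$.

\paragraph{Decay of the wave component.}
By \eqref{V} and the argument for \eqref{pureKG},
\begin{equation}\label{z1}
|v|_4\lesssim\eta t^{-1},\qquad |\Box U|_2\lesssim\eta^2t^{-2},\qquad |\Box U|_k\lesssim\eta s^{-1}\la v\ra_k\quad(k\le7).
\end{equation}
Thus $\||\Box U|_6\|\lesssim\eta^2s^{-1}$, and \eqref{scaling} gives $W_6(s,U)\lesssim\vep+\eta^2\lesssim\eta$. By \eqref{W} and \eqref{z1}, Proposition \ref{prop-ray} applies to $Z^IU$ for $|I|\le2$. Hence
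\begin{equation}\label{z2}
|\del U|_2\lesssim\eta s^{-1}.
\end{equation}

\paragraph{Energy of top order.}
Let $Y(s)^2=V_7(s,v)^2+\sum_{|I|\le7}E_{0,0}(s,Z^IU)$. By \eqref{z1} and \eqref{z2},
$$
|v\Delta u|_7\lesssim|v|_4|\del U|_7+|v|_7|\del U|_2\lesssim\eta s^{-1}\big(\sigma|\del U|_7+|v|_7\big).
$$
With the last bound of \eqref{z1}, the identity \eqref{standard} gives $\frac{d}{ds}Y^2\lesssim\eta s^{-1}Y^2$. Hence $Y\lesssim\vep s^{1/4}$ for small $\eta$.

\paragraph{Energy of order six.}
By \eqref{hess}, $\sigma|\Delta u|_k\lesssim\sigma^{-1}|\Box u|_k+s^{-1}|\del u|_{k+1}$. For $k=1$ this is $\lesssim\eta s^{-2}$, by \eqref{z1} and \eqref{z2}. Therefore
$$
\sigma|v\Delta u|_6\lesssim\sigma|v|_6|\Delta u|_1+\sigma|v|_4|\Delta u|_6\lesssim\eta s^{-2}\big(|v|_6+s|\Box u|_6+\sigma|\del u|_7\big).
$$
The last bracket has $L^2$ norm $\lesssim Y$. By \eqref{standard},
$$
\frac{d}{ds}V_6(s,v)^2\lesssim\||v|_7\|\,\|\sigma|v\Delta u|_6\|\lesssim\eta s^{-2}Y^2\lesssim\vep^2s^{-3/2}.
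$$
Thus $V_6(s,v)\lesssim\vep$, which improves the assumption when $C_1$ is large and $\vep_0$ is small. As in Section \ref{sec-end}, the solution is global. The bounds \eqref{decay} follow from \eqref{z1}, \eqref{z2} and one radial integration. \qed

\end{document}
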